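# Cyclic actions on rational ruled symplectic four-manifolds: a proof by one linear interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiang and Kessler proved that every homologically trivial symplectic cyclic action on a rational ruled symplectic four-manifold extends to a Hamiltonian circle action. We give a short proof. From an invariant ruling and an invariant section we write down a torus-invariant symplectic form whose wedge product with the given form is positive. The segment between the two forms is then symplectic, and Moser's argument gives the result.

## 1. Introduction

A *ruled symplectic four-manifold* is an $S^2$-bundle over a closed Riemann surface, with a symplectic form that is nondegenerate on each fibre. It is *rational* if the base is $S^2$. An action is *homologically trivial* if it induces the identity on homology.

**Theorem (Chiang–Kessler [CK]).** *Let $(M,\omega)$ be a rational ruled symplectic four-manifold, and let $1<m<\infty$. Every effective, homologically trivial, symplectic action of $G=\mathbb Z/m\mathbb Z$ on $(M,\omega)$ is the restriction of an effective Hamiltonian circle action.*

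### Previous work

The only earlier proof I know is that of [CK]. It chooses an invariant almost complex structure, applies the known description of pseudoholomorphic spheres in $M$, and then has three parts.

1. When there are two transverse rulings, it conjugates the action to a product action on $S^2\times S^2$.
2. It deduces an equivariant version of Gromov's theorem on symplectic forms on $D^2\times D^2$ that are standard near the boundary.
3. When there is a negative section, it standardizes the action near the union of that section and a fibre, using an equivariant neighbourhood theorem for a pair of intersecting symplectic surfaces. It then shrinks the complement into a polydisc by a Liouville flow and applies part 2.

For a base of genus at least two and $m>2$, Lindsay and Zhang [LZ, Theorem 1.6] proved that the action extends to a Hamiltonian circle action for a possibly different symplectic form.

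### What is new

We start from the same non-equivariant facts about spheres as [CK], and replace all three parts by one formula and one inequality. We construct an explicit $G$-invariant symplectic form $\eta$ such that

$$[\eta]=[\omega],\qquad \omega\wedge\eta>0,$$

and such that $G$ lies in a torus preserving $\eta$. The argument uses no neighbourhood theorem, no theorem about polydiscs and no Liouville flow. It treats the trivial and nontrivial bundles together. As a by-product, it removes the change of symplectic form from the theorem of Lindsay and Zhang (Section 4).

Several ingredients are borrowed. Step 1 uses positivity of intersections as in [CK] and [Ch, §2]. The form $\eta$ is the familiar minimal coupling, or Calabi, ansatz. Linear interpolation is the device in Gromov's treatment of $S^2\times S^2$ [Gr; MS, §9.4]. The lift in Step 4 is Kostant's prequantization lift.

The idea of concentrating fibre area near a section comes from Lalonde–McDuff inflation [LM]. The closest version is that of Hind and Ivrii [HI, §§6–7], who first put $\omega$ in normal form near the section and straighten the fibres there. Our observation is that no such preparation is needed if one concentrates the area of the model form $\eta$ and leaves $\omega$ alone.

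## 2. The standard input

Let $J$ be an $\omega$-compatible almost complex structure. By a *$J$-sphere* we mean an embedded $J$-holomorphic sphere. We use two facts, neither of which involves a group action.

**Positivity of intersections** [MS, Appendix E]. *Two distinct $J$-spheres in a four-manifold have nonnegative intersection number. This number is zero only if they are disjoint.*

**Ruling theorem** (Gromov, McDuff, Abreu–McDuff). *Let $(M,\omega)$ be rational ruled, and let $J$ be any compatible almost complex structure.*

* **(a)** *There is a smooth fibre bundle $p\colon M\to S^2$ whose fibres are $J$-spheres. Its local trivializations $U\times\mathbb{CP}^1$ can be chosen holomorphic on each fibre.*
* **(b)** *Some $J$-sphere $C$ with $C\cdot C\le0$ is a section of $p$.*
* **(c)** *If $C\cdot C=0$, then $C$ is a fibre of a second smooth bundle $M\to S^2$, all of whose fibres are $J$-spheres and sections of $p$.*

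For (a) and (b) see [AM, Propositions 2.1 and 2.2]. They are stated there for the standard forms, which exhaust all cases up to scaling and diffeomorphism [Mc, LM]. The sphere obtained there has intersection number one with the fibres, so it meets each fibre once, transversally, and is a section. The second sentence of (a) is the smooth dependence of uniformization on parameters. It also comes with the construction of $p$, which identifies $M$ with the universal curve over the moduli space of fibres. For (c) see the proof of [MS, Theorem 9.4.7].

## 3. Proof of the theorem

Let $g$ be the symplectomorphism by which $1\in\mathbb Z/m\mathbb Z$ acts. "Invariant" means $G$-invariant. We orient $M$ by $\omega^2$.

### Step 1. An invariant ruling and section

Average a Riemannian metric over $G$ and take the polar decomposition of $\omega$ with respect to it. This gives an invariant compatible $J$. Let $p$ and $C$ be as in the ruling theorem.

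If $F$ is a fibre, then $g(F)$ is a $J$-sphere homologous to $F$. It has intersection number zero with every fibre and meets one of them, so it is a fibre. Thus $g$ permutes the fibres.

If $C\cdot C<0$, then $g(C)\cdot C<0$, so $g(C)=C$. If $C\cdot C=0$, then $g$ permutes the fibres of the second bundle too. The induced diffeomorphism of its base $S^2$ preserves orientation, so it has a fixed point, and we replace $C$ by the fibre over that point. In either case

$$g(C)=C,\qquad C\cdot C=-n,\qquad n\ge0 .$$

Identify the base of $p$ with $C$, so that $p\colon M\to C$ is equivariant. The map $g|_C$ is a Möbius transformation of finite order. We can therefore identify $C$ with a round sphere on which $g$ is a rotation, possibly trivial. Let $\sigma$ be the positive round area form of total area $1$. Functions and forms on $C$ and their pull-backs by $p$ will be denoted by the same letters.

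### Step 2. Polar coordinates on the fibres

Each fibre of $M\setminus C\to C$ is a Riemann sphere minus a point, hence a complex affine line, and $g$ maps these lines affinely to one another. Convex combinations of sections therefore make sense. A partition of unity gives a smooth section, and the average of its $G$-translates is an invariant smooth section $C'$ disjoint from $C$. (We do not need $C'$ to be symplectic.)

Choose the local fibre coordinates $z$ so that $C=\{z=0\}$ and $C'=\{z=\infty\}$. A Möbius transformation fixing $0$ and $\infty$ is linear. So $L=M\setminus C'$ is a complex line bundle over $C$, of degree $-n$, on which $G$ acts linearly. Give $L$ an invariant Hermitian metric, and from now on use only unitary fibre coordinates $z=|z|e^{2\pi i\theta}$. Then

$$u=\frac{|z|^2}{1+|z|^2}\colon M\to[0,1]$$

is a smooth invariant function with $u^{-1}(0)=C$.

A unitary connection on $L$ is given by a $1$-form $\alpha$ on $M^\circ=M\setminus(C\cup C')$ that is locally of the form $d\theta+A$, with $A$ a local $1$-form on $C$. Its differential is the pull-back of a $2$-form on $C$ with integral $-\deg L=n$. After adding a $1$-form on $C$ to $\alpha$, we may assume that

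$$d\alpha=n\sigma .$$

Averaging over $G$ preserves this equation and makes $\alpha$ invariant.

Put $\nu=du\wedge\alpha$. Locally $\nu=du\wedge d\theta+du\wedge A$, and the first term is the round form of area $1$ on the $z$-sphere. Hence $\nu$ extends smoothly to $M$, is positive on the fibres, and satisfies $\nu^2=0$. At points of $C$ the second term vanishes, because $du=0$ there. So the kernel of $\nu$ at those points is $TC$.

We claim that

$$\omega\wedge\sigma>0\ \text{ on }M,\qquad \nu\wedge\sigma>0\ \text{ on }M,\qquad \omega\wedge\nu>0\ \text{ at points of }C. \tag{1}$$

At a point of $C$, take nonzero vectors $v$ tangent to $C$ and $w$ tangent to the fibre. On the positive basis $(v,Jv,w,Jw)$ the three forms take the positive values

$$\omega(w,Jw)\,\sigma(v,Jv),\qquad \nu(w,Jw)\,\sigma(v,Jv),\qquad \omega(v,Jv)\,\nu(w,Jw).$$

The first two forms vanish nowhere on $M$, because $\omega$ and $\nu$ are nondegenerate on $\ker\sigma$, the tangent plane to the fibre. Since $M$ is connected, (1) follows.

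### Step 3. The linear interpolation

Let $a=\int_F\omega>0$ and $b=\int_C\omega>0$. Define a smooth function $q$ on $M$ by

$$\omega\wedge\nu=q\;\omega\wedge\sigma .$$

By (1) and compactness, there are $\varepsilon\in(0,1)$ and $K>0$ such that $q>0$ on $\{u\le\varepsilon\}$ and $q\ge-K$ on $M$. Choose a smooth function $f$ on $[0,1]$ with

$$f(0)=0,\qquad f(1)=a,\qquad f'>0\ \text{ on }[0,1],\qquad f'<b/K\ \text{ on }[\varepsilon,1].$$

This is possible because $f'$ may be as large as we like on $[0,\varepsilon)$. Define

$$\boxed{\ \eta=\bigl(b+nf(u)\bigr)\,\sigma+f'(u)\,\nu\ } \tag{2}$$

This smooth invariant form is closed, since it equals $b\sigma+d\bigl(f(u)\alpha\bigr)$ on the dense set $M^\circ$. Its integral over $C$ is $b$, and its integral over $F$ is $\int_0^1f'=a$. The classes of $C$ and $F$ span $H_2(M;\mathbb R)$, so $[\eta]=[\omega]$.

Since $n\ge0$, we have $b+nf\ge b$. By (1),

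$$\eta^2=2(b+nf)f'\;\nu\wedge\sigma>0,\qquad\quad \omega\wedge\eta=(b+nf+qf')\;\omega\wedge\sigma>0 .$$

The last inequality holds because $qf'>0$ where $u\le\varepsilon$, and $qf'>-b$ where $u\ge\varepsilon$. Consequently the forms $\omega_t=(1-t)\omega+t\eta$ are symplectic for $0\le t\le1$:

$$\omega_t^2=(1-t)^2\,\omega^2+2t(1-t)\,\omega\wedge\eta+t^2\,\eta^2>0 .$$

Now apply Moser's argument. Write $\eta-\omega=d\lambda$, and make $\lambda$ invariant by averaging. The vector fields $Y_t$ defined by $\iota_{Y_t}\omega_t=-\lambda$ are invariant, and the isotopy $\psi_t$ they generate satisfies $\frac{d}{dt}\psi_t^*\omega_t=0$. So $\psi=\psi_1$ satisfies

$$\psi^*\eta=\omega,\qquad \psi\circ g=g\circ\psi . \tag{3}$$

Conjugating by $\psi$, we see that it suffices to prove the theorem for the same action on $(M,\eta)$.

### Step 4. The circle action

The vector field $R=\partial_\theta$ rotates the fibres with period $1$ and preserves $u$, $\sigma$ and $\alpha$. We use the following observation.

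> $(*)$ A unitary automorphism of $L$ that covers the identity of $C$ and preserves $\alpha$ belongs to the flow of $R$.

Indeed, such a map is $\theta\mapsto\theta+\gamma$ for some $\gamma\colon C\to\mathbb R/\mathbb Z$. It pulls $\alpha$ back to $\alpha+d\gamma$, so $\gamma$ is constant.

Let $V$ be a rotation field on $C$, of least period $1$, whose flow equals $g|_C$ at some time $s$. Choose $h\colon C\to\mathbb R$ with $\iota_V\sigma=-dh$. Let $X$ be the lift of $V$ determined by $Xu=0$ and $\alpha(X)=nh$. Locally

$$X=V+\bigl(nh-A(V)\bigr)R .$$

Thus $X$ is smooth on $M$ and commutes with $R$, and its flow $\phi_t$ consists of unitary automorphisms of $L$. This flow preserves $u$ and $\sigma$. It also preserves $\alpha$, since

$$\mathcal L_X\alpha=d(nh)+n\,\iota_V\sigma=0 .$$

By $(*)$, the map $\phi_1$ belongs to the flow of $R$. After adding a constant multiple of $R$ to $X$, we may assume that $\phi_1=\mathrm{id}$. Then $X$ and $R$ generate an action of $T^2=\mathbb R^2/\mathbb Z^2$, which preserves $\eta$ by (2). This action is effective, as one sees by looking first at $C$ and then at a fibre. Applying $(*)$ to $\phi_s^{-1}\circ g$ shows that $g\in T^2$.

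Finally, an element of finite order in a torus lies in a circle subgroup. Explicitly, write $g=(k/m,\,l/m)$ with $k\ne0$. Since $g$ has order $m$, we have $\gcd(k,l,m)=1$. Replace $l$ by $l+jm$, where $j$ is the product of the primes dividing $k$ but not $l$; then $\gcd(k,l)=1$. Now $t\mapsto(kt,lt)$ is an effective symplectic action of $\mathbb R/\mathbb Z$ on $(M,\eta)$ in which $1/m$ acts as $g$. It is Hamiltonian because $H^1(M;\mathbb R)=0$. $\qquad\blacksquare$

## 4. A by-product in higher genus

Steps 2 and 3 do not use the genus of $C$. This lets us keep the original symplectic form in [LZ, Theorem 1.6].

**Corollary.** *Let $(M,\omega)$ be a ruled symplectic four-manifold over a surface of genus at least two. Every homologically trivial symplectomorphism $g$ of finite order $m>2$ belongs to a Hamiltonian circle action on $(M,\omega)$.*

*Proof.* Choose an invariant compatible $J$. Lindsay and Zhang [LZ] show that $M$ is a smooth bundle of $J$-spheres, that $g$ preserves each fibre, and that the fixed set of $g$ consists of two disjoint sections. These sections are $J$-holomorphic because $g$ preserves $J$. Their difference is homologous to a multiple of the fibre and so has square zero. Hence their self-intersection numbers sum to zero, and one of them, $C$, has $C\cdot C\le0$.

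Apply Steps 2 and 3 with any positive area form $\sigma$ of area $1$ on $C$. The map $g$ multiplies each fibre of $L$ by an $m$-th root of unity, which is constant by continuity. So $g$ belongs to the circle action generated by $R=\partial_\theta$. This action is Hamiltonian for $\eta$, since $\iota_R\eta=-d\bigl(f(u)\bigr)$. Conjugate it by the map $\psi$ of (3). $\qquad\blacksquare$

The hypothesis $m>2$ cannot be dropped [LZ, Theorem 1.2].
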